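# Harnack inequalities under a lower Ricci bound: a sharp comparison theorem and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a space with nonnegative Ricci curvature and dimension at most $N$, any two heat kernel measures $P_t(x,\cdot)$ and $P_s(y,\cdot)$ are the images, under a single Markov kernel, of the two corresponding Gaussian measures on $\mathbb R^N$. Hence every two-point Harnack inequality of $\mathbb R^N$ holds on the space with the same constants. This contains the inequalities of Li–Yau, Wang and Bakry–Gentil–Ledoux. We prove a version on all $\mathrm{RCD}(K,N)$ spaces. We also show that the comparison fails for three space-time points, and that it fails with the sphere or hyperbolic space as model. In particular, the sharp Li–Yau inequalities of hyperbolic space do not hold on all manifolds with $\mathrm{Ric}\ge-(n-1)$. This answers a question of Yu and Zhao.

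## 1. Introduction

Let $(M,d,\mathfrak m)$ be an $\mathrm{RCD}(K,N)$ space, with $K\in\mathbb R$ and $1\le N<\infty$. Let $L$ be its Laplacian, $P_t=e^{tL}$, and $P_t(x,\cdot)=p_t(x,\cdot)\mathfrak m$.

The main examples are *weighted manifolds*: complete connected Riemannian manifolds with $L=\Delta-\nabla V\cdot\nabla$ satisfying the Bakry–Émery condition $CD(K,N)$. To my knowledge, the results below are new already for $L=\Delta$, $\mathrm{Ric}\ge K$ and $\dim M=N$. We write $d=d(x,y)$.

### 1.1. Known results

For $K=0$, $f\ge0$ and $t<s$, Li and Yau [LY] proved
$$P_tf(x)\le P_sf(y)\,(s/t)^{N/2}e^{d^2/4(s-t)}.\tag{1}$$
See [GM, Ji] for RCD spaces. Put $\sigma(t)=(e^{2Kt}-1)/K$. (All formulas are extended to $K=0$ by continuity.) Wang [W1] proved the dimension-free inequality
$$(P_tf(x))^\alpha\le P_t(f^\alpha)(y)\,e^{\alpha d^2/2(\alpha-1)\sigma(t)},\qquad\alpha>1.\tag{2}$$

Bakry, Gentil and Ledoux [BGL], building on [BL1], showed that (2) follows from an inequality of isoperimetric type. If $0\le f\le1$ and $\Phi$ is the Gaussian distribution function, then
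$$\Phi^{-1}(P_tf(x))\le\Phi^{-1}(P_tf(y))+d/\sqrt{\sigma(t)}.\tag{3}$$
See [Ba, Ko] for versions along Ricci flow. Inequality (3) is sharp, but it compares equal times, ignores the dimension, and does not imply (1).

The known dimensional refinements concern entropies and transport costs. They include the local logarithmic Sobolev inequalities of [BL2], the two-time log-Harnack inequalities of [W2], and the space-time Wasserstein bounds of [BGL, EKS, Ku].

For $K\neq0$, finding the sharp Li–Yau inequality is a long-standing problem; see [BQ, LX, BBG, CW], and [Zh] for compact manifolds. Yu and Zhao [YZ, §1] formulated it as follows. Suppose that
$$\beta|\nabla\log u|^2-\partial_t\log u\le\gamma\tag{4}$$
holds at time $t$ for all positive solutions of the heat equation on the space form $\mathbb M^n_\kappa$ of curvature $\kappa$. Does (4) then hold on every complete $n$-manifold with $\mathrm{Ric}\ge(n-1)\kappa$?

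### 1.2. New results

Let $\nu_{T,\rho}$ be the law at time $T$ of the Bessel process with generator $\partial_r^2+\frac{N-1}{r}\partial_r$, started at $\rho\ge0$. For integer $N$, it is the law of $|z|$ under the Gaussian measure $\mathcal N(\rho e_1,2T\,\mathrm{Id})$ on $\mathbb R^N$. Define
$$T(t)=\Big(\frac{e^{-2Kt}-1+2Kt}{2K^2}\Big)^{1/2}.$$
Thus $T(t)=t$ when $K=0$.

**Theorem 1 (comparison).** *Let $x,y\in M$ and $0<t<s$. Put*
$$v=\frac{d}{\int_t^se^{K\tau}T'(\tau)^{3/2}d\tau},\qquad\nu_1=\nu_{T(t),\,vT(t)},\qquad\nu_2=\nu_{T(s),\,vT(s)}.$$
*There is a Markov kernel $Q$ from $[0,\infty)$ to $M$ such that*
$$\nu_1Q=P_t(x,\cdot),\qquad\nu_2Q=P_s(y,\cdot).$$

*In particular, let $K=0$ and let $N$ be an integer. For all $t,s>0$ and all $\tilde x,\tilde y\in\mathbb R^N$ with $|\tilde x-\tilde y|=d$, a single Markov kernel sends $\mathcal N(\tilde x,2t\,\mathrm{Id})$ to $P_t(x,\cdot)$ and $\mathcal N(\tilde y,2s\,\mathrm{Id})$ to $P_s(y,\cdot)$.*

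Inequalities (1)–(3) and the log-Harnack inequality all have the form
$$P_tf(x)\le\Theta\big(P_s(U\circ f)(y)\big),\qquad U\text{ convex},\quad\Theta\text{ nondecreasing}.\tag{5}$$
Apply a Euclidean inequality of this form to $Qf$, and use $U(Qf)\le Q(U\circ f)$. This shows that **every inequality (5) valid on $\mathbb R^N$ is valid on every $\mathrm{RCD}(0,N)$ space.**

For $K=0$, Theorem 1 is optimal for every real $N$, because $([0,\infty),r^{N-1}dr)$ is itself an $\mathrm{RCD}(0,N)$ space. For every $K$, the limit $s\downarrow t$ gives (3).

The main step is a differential inequality. Call $f$ *regular* if $f=\int_0^\infty\chi(s)P_sg\,ds$, where $\chi\in C_c^\infty(0,\infty)$ is a probability density, $g\in L^2$, and $0\le g\le1-\delta$ for some $\delta>0$.

**Theorem 2 (differential form).** *Let $a$ be smooth on $[0,t]$, with $a(0)=0$ and $a>0$ on $(0,t]$. Put*
$$\varphi=a'-Ka,\qquad S(\tau)=\int_0^\tau\varphi^2,\qquad A(\tau)=2\int_0^\tau a\varphi.$$
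*Let $f$ be regular and $u=P_tf$. For $\rho\ge0$ and $\lambda\in\mathbb R$, almost everywhere,*
$$A(t)Lu+a(t)\rho|\nabla u|+\Big(\frac{\rho^2}4+\frac{NS(t)}2-\lambda\Big)u\le\int\Big(\frac{r^2}4-\lambda\Big)_+\nu_{S(t),\rho}(dr).\tag{6}$$
*On a weighted manifold, (6) holds everywhere, for all Borel $f:M\to[0,1]$.*

To interpret (6), take a manifold with $K=0$, and $a(\tau)=\tau$. Let $z$ have law $P_t(x,\cdot)$ and let $w\in T_xM$. Then (6) says that the random variable $(\partial_t+w\cdot\nabla_x)\log p_t(x,z)$ is dominated in convex order by its Euclidean counterpart. The Li–Yau inequality compares only the infima of these two variables.

Our last theorem shows that the two natural extensions of Theorem 1 are false.

**Theorem 3 (limits of comparison).** *Let $n\ge2$.*

*(i) Let $\kappa=\pm1$. For every sufficiently small $t>0$ there are $\beta>0$, $\gamma\in\mathbb R$ and a smooth complete $n$-manifold $M$ with sectional curvature at least $\kappa$, such that (4) holds at time $t$ on $\mathbb M_\kappa^n$ but fails on $M$. The same is true of the integrated inequality*
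$$u(x,t)\le u(y,s)\exp\Big(\gamma(s-t)+\frac{d^2}{4\beta(s-t)}\Big)\qquad(s>t).\tag{7}$$

*(ii) The three-time inequality*
$$(P_{1/2}f(x))^2\le(4/3)^{n/2}\,P_{1/3}f(x)\,P_1f(x),\qquad f\ge0,\tag{8}$$
*holds on $\mathbb R^n$ but fails on some smooth complete $n$-manifold with nonnegative sectional curvature.*

So the question of Yu and Zhao has a negative answer in every dimension $n\ge2$ and for both signs of the curvature. I do not determine the optimal Li–Yau bound for $K\ne0$, and I do not claim that Theorem 1 is sharp when $K\ne0$ and $s\ne t$.

The proof of Theorem 2 follows the semigroup interpolation scheme of Bakry and Ledoux. The new ingredient is the interpolated quantity. It was found by driving a Bessel process with the component of Brownian motion along $\nabla u$. This idea is related to the submartingale methods of [AT, CW] and to the two-speed coupling of [Ku]. The proof given here is analytic.

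## 2. Proof of Theorem 2

Fix a regular $f$, and write $u=P_\tau f$ for $0\le\tau\le t$. Put $\mathcal D=L-\partial_\tau$, so that $\mathcal Du=\mathcal DLu=0$. The functions $u$, $Lu$ and $L^2u$ are bounded and Lipschitz, uniformly in $\tau$ [AGS]. They depend smoothly on $\tau$ in $W^{1,2}$.

Let $H$ be the Hessian of $u$, and let $n\le N$ be the local dimension. We use the Bochner inequality in the form
$$\tfrac12\mathcal D|\nabla u|^2\ge|H|^2+\frac{(Lu-\operatorname{tr}H)^2}{N-n}+K|\nabla u|^2.\tag{9}$$
Where $n=N$, one has $Lu=\operatorname{tr}H$ and the middle term is omitted.

On weighted manifolds (9) is classical. On RCD spaces, $|\nabla u|^2\in W^{1,2}$ and $\nabla|\nabla u|^2=2H\nabla u$ by [Sa, Gi]. Inequality (9) holds there in the sense of measures [Ha, Proposition 3.2 and Theorem 3.3]. By density, it may be tested against nonnegative functions in $W^{1,2}\cap L^\infty$.

### Step 1. An inequality for the gradient

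For $0<\varepsilon<1$, put $p=(|\nabla u|^2+\varepsilon^2)^{1/2}$ and $e=\nabla u/p$. Then $\nabla p=He$, and (9) gives
$$p\,\mathcal Dp\ge|H|^2-|He|^2+\frac{(Lu-\operatorname{tr}H)^2}{N-n}+K|e|^2p^2.$$
Let $\theta$ be real, possibly depending on the point. Since $\mathrm{Id}-e\otimes e\ge0$, the trace of $(\mathrm{Id}-e\otimes e)(H-\theta p\,\mathrm{Id})^2$ is nonnegative. That is,
$$|H|^2-|He|^2\ge2\theta p(\operatorname{tr}H-e\cdot\nabla p)-\theta^2p^2(n-|e|^2).$$
Also
$$\frac{(Lu-\operatorname{tr}H)^2}{N-n}\ge2\theta p(Lu-\operatorname{tr}H)-\theta^2p^2(N-n).$$
Adding these two bounds gives
$$\mathcal Dp\ge2\theta(Lu-e\cdot\nabla p)-\theta^2p(N-|e|^2)+K|e|^2p.\tag{10}$$

### Step 2. The model function

Fix $\lambda$ and set
$$\Psi(\rho,S)=\int(r^2/4-\lambda)_+\,\nu_{S,\rho}(dr),\qquad m(\rho,S)=\rho^2/4+NS/2-\lambda.$$
For $S>0$, the function $\Psi$ is smooth and satisfies
$$\Psi_S=\Psi_{\rho\rho}+\frac{N-1}\rho\Psi_\rho.\tag{11}$$
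Jensen's inequality gives $\Psi\ge m_+$.

We also need that $\Psi$ is a convex function of $z=\rho^2$, with bounded derivative. Let $X_b$ denote a Gamma variable of shape $b$ and scale $1$. Under $\nu_{S,\rho}$, the variable $r^2/4$ has the law of $SX_{N/2+J}$, where $J$ is Poisson with mean $z/4S$.

Increasing the shape by one adds an independent exponential variable. Hence the sequence $c_j=\mathbb E(SX_{N/2+j}-\lambda)_+$ is convex, with increments in $[0,S]$. Therefore
$$\Psi_z=\frac{\mathbb E(c_{J+1}-c_J)}{4S}\in[0,\tfrac14],\qquad\Psi_{zz}=\frac{\mathbb E(c_{J+2}-2c_{J+1}+c_J)}{(4S)^2}\ge0.$$

### Step 3. The interpolated quantity

The assumptions on $a$ imply $S(\tau)>0$ for $\tau>0$. For real variables $u<1$, $p>0$ and $0<\tau\le t$, define
$$G(\rho)=a(\tau)\rho p+m(\rho,S(\tau))\,u-\Psi(\rho,S(\tau)),\qquad F(u,p,\tau)=\max_{\rho\ge0}G(\rho).$$

As a function of $z=\rho^2$, $G$ has derivative $+\infty$ at $0$ and tends to $-\infty$ at infinity. It satisfies $G_{zz}\le-ap/(4z^{3/2})$. So the maximizer is unique, positive and smooth in $(u,p,\tau)$. From now on $\rho$ denotes this maximizer. Since $G_{\rho\rho}=4zG_{zz}$ at a critical point,
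$$k:=-G_{\rho\rho}\ge ap/\rho.\tag{12}$$

Differentiating the maximum gives $F_p=a\rho$. It also shows that the Hessian of $F$ in $(u,p)$ is
$$k^{-1}\,(\rho/2,\,a)\otimes(\rho/2,\,a).$$
At the maximizer, $\Psi_\rho=ap+\rho u/2$ and $\Psi_{\rho\rho}=k+u/2$. Using (11), we obtain
$$F_\tau=a'\rho p+\varphi^2\Big(\frac{Nu}2-\Psi_S\Big)=a'\rho p-\varphi^2k-(N-1)\varphi^2\frac{ap}\rho.\tag{13}$$

Now substitute the functions $u$ and $p$ of Step 1, and put
$$W=A\,Lu+F(u,p,\tau).$$
Below, $C$ denotes constants independent of $\varepsilon$, $\tau$ and the point.

Since $0\le u\le1-\delta$, we have $G(\rho)\le a\rho p-\delta m_+$. On the other hand, $G(\rho)\ge G(0)\ge-C$. It follows that
$$\rho\le C,\qquad-C\le W\le C\big(|A(\tau)|+a(\tau)\big).\tag{14}$$

### Step 4. $W$ is almost a subsolution

Put $\zeta=a\nabla p+\frac\rho2\nabla u$. The chain rule gives
$$\mathcal DW=-2a\varphi Lu+a\rho\,\mathcal Dp-F_\tau+|\zeta|^2/k.$$
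By (10) with $\theta=\varphi/\rho$,
$$a\rho\,\mathcal Dp\ge2a\varphi(Lu-e\cdot\nabla p)-\varphi^2\frac{ap}\rho(N-|e|^2)+Ka\rho p|e|^2.$$
Expanding $|\zeta-k\varphi e|^2\ge0$ gives
$$|\zeta|^2/k\ge2a\varphi\,e\cdot\nabla p+\varphi\rho p|e|^2-\varphi^2k|e|^2.$$
Insert these two bounds and (13), and use $\varphi+Ka=a'$. The terms in $Lu$ and in $e\cdot\nabla p$ cancel, leaving
$$\mathcal DW\ge(1-|e|^2)\Big[\varphi^2\Big(k-\frac{ap}\rho\Big)-a'\rho p\Big].$$
Now use (12), (14) and $p(1-|e|^2)=\varepsilon^2/p\le\varepsilon$. We conclude that
$$\mathcal DW\ge-C\varepsilon.\tag{15}$$

### Step 5. Conclusion

Let $\psi$ be a bounded, compactly supported probability density, and put $\psi_\tau=P_{t-\tau}\psi$. For $0<\tau<t$, the function $W-F(0,\varepsilon,\tau)$ belongs to $W^{1,2}$ and is differentiable in $\tau$ with values in $L^2$. Since $\int\psi_\tau\,d\mathfrak m=1$,
$$\frac d{d\tau}\int W\psi_\tau\,d\mathfrak m=\int(\psi_\tau\partial_\tau W+\nabla W\cdot\nabla\psi_\tau)\,d\mathfrak m\le C\varepsilon.$$

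The last inequality is the weak form of (15). It is valid on RCD spaces for the following reason. The function $F$ is smooth in $(u,|\nabla u|^2,\tau)$. After applying the Leibniz and chain rules, the only step that is not pointwise algebra is to test (9) against $\psi_\tau a\rho/p$. This function is nonnegative and belongs to $W^{1,2}\cap L^\infty$.

By (14), $\limsup_{\tau\to0}\int W\psi_\tau\,d\mathfrak m\le0$. Hence $W\le Ct\varepsilon$ almost everywhere at time $t$. Since $F$ is a maximum over all $\rho\ge0$ and $p\ge|\nabla u|$, letting $\varepsilon\to0$ proves (6).

Every Borel $f:M\to[0,1]$ is an almost everywhere limit of regular functions. On a weighted manifold, the corresponding solutions converge locally smoothly at positive times. This proves the last assertion. ∎

**Remark.** On a weighted manifold, apply (6) to $1-f$ with $\lambda=0$ and optimize in $\rho$. This gives
$$a(t)^2|\nabla\log u|^2-A(t)\,\partial_t\log u\le NS(t)/2,$$
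a known family of Li–Yau inequalities (compare [BBG]). The remaining values of $\lambda$ carry the new information.

## 3. Proof of Theorem 1

**An exponential family.** The Bessel transition law is
$$\nu_{T,\rho}(dr)=\frac r{2T}\Big(\frac r\rho\Big)^{N/2-1}e^{-(r^2+\rho^2)/4T}I_{N/2-1}\Big(\frac{r\rho}{2T}\Big)dr,$$
extended by continuity to $\rho=0$. When $\rho=vT$, the argument of the Bessel function does not depend on $T$. So there is a measure $\mathfrak n$, depending only on $v$ and $N$, such that
$$\nu_{T,vT}(dr)=w_T(r^2/4)\,\mathfrak n(dr),\qquad w_T(\lambda)=T^{-N/2}e^{-v^2T/4-\lambda/T}.\tag{16}$$

**Choice of $a$.** Fix $\tau\in[t,s]$, and write $T$ and $T'$ for their values at $\tau$. Apply Theorem 2 on $[0,\tau]$, with $a(\tau')=(T')^{-1/2}\sinh(K\tau')/K$. Then $\varphi(\tau')=(T')^{-1/2}e^{-K\tau'}$. Since $TT'=(1-e^{-2K\tau})/2K$, we find
$$S(\tau)=T,\qquad A(\tau)=T^2/T',\qquad a(\tau)=e^{K\tau}T\sqrt{T'}.$$
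With $\rho=vT$ and $u=P_\tau f$ for regular $f$, inequality (6) becomes
$$\frac{T^2}{T'}\Big(Lu+ve^{K\tau}(T')^{3/2}|\nabla u|\Big)+\Big(\frac{v^2T^2}4+\frac{NT}2-\lambda\Big)u\le\int\Big(\frac{r^2}4-\lambda\Big)_+d\nu_{T,vT}.\tag{17}$$

This holds at every point if $|\nabla u|$ is read as the local Lipschitz constant. Indeed, $u$ and $Lu$ are bounded and continuous. Moreover, a bounded continuous function that dominates $|\nabla u|$ almost everywhere dominates the local Lipschitz constant everywhere. To see this, integrate the pointwise estimate $\operatorname{lip}(P_\eta u)\le e^{-K\eta}(P_\eta|\nabla u|^2)^{1/2}$ of [AGS] along geodesics and let $\eta\to0$.

**Integration.** By the definition of $v$, a minimizing geodesic from $x$ to $y$ can be parametrized as $(x_\tau)_{t\le\tau\le s}$ with speed $ve^{K\tau}T'(\tau)^{3/2}$. Regard $Y=P_\tau f(x_\tau)$ as a Lipschitz function of $T$. By (16) and (17), almost everywhere,
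$$\frac d{dT}\frac{Y}{w_T(\lambda)}\le\frac1{T^2w_T(\lambda)}\int\Big(\frac{r^2}4-\lambda\Big)_+d\nu_{T,vT}=\frac d{dT}\frac{\nu_{T,vT}(E)}{w_T(\lambda)},$$
where $E=\{r:r^2/4>\lambda\}$.

Put $\Lambda=w_{T(s)}(\lambda)/w_{T(t)}(\lambda)$ and $h_*=d\nu_2/d\nu_1$. By (16), $h_*$ is strictly increasing and $E=\{h_*>\Lambda\}$. Integrating from $T(t)$ to $T(s)$ gives
$$P_sf(y)-\Lambda P_tf(x)\le\nu_2(E)-\Lambda\nu_1(E)=\int(h_*-\Lambda)_+\,d\nu_1.\tag{18}$$
As $\lambda$ ranges over $\mathbb R$, $\Lambda$ ranges over $(0,\infty)$. By approximation, (18) holds for all Borel $f:M\to[0,1]$.

**Construction of the kernel.** This step is Blackwell's comparison of experiments [Bl]. Put $\mu_1=P_t(x,\cdot)$, $\mu_2=P_s(y,\cdot)$ and $h=d\mu_2/d\mu_1$. Taking $f=\mathbf 1_{\{h>\Lambda\}}$ in (18) gives
$$\int(h-\Lambda)_+\,d\mu_1\le\int(h_*-\Lambda)_+\,d\nu_1\qquad(\Lambda>0).$$
Both $h$ and $h_*$ have mean one, so their laws are in convex order. By Strassen's theorem [St], there are random variables $\mathsf h$ and $\mathsf h_*$ with these laws such that $\mathbb E[\mathsf h_*\mid\mathsf h]=\mathsf h$.

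Given $(\mathsf h,\mathsf h_*)$, draw $\mathsf z$ from $\mu_1(\cdot\mid h=\mathsf h)$ and set $\mathsf r=h_*^{-1}(\mathsf h_*)$. Then $\mathsf z$ has law $\mu_1$, $\mathsf r$ has law $\nu_1$, and $\mathbb E[h_*(\mathsf r)\mid\mathsf z]=h(\mathsf z)$.

Let $Q$ be the conditional law of $\mathsf z$ given $\mathsf r$. Then $\nu_1Q=\mu_1$. For bounded $f$,
$$\nu_2(Qf)=\mathbb E[h_*(\mathsf r)f(\mathsf z)]=\mathbb E[h(\mathsf z)f(\mathsf z)]=\mu_2(f).$$

**The Euclidean form.** For integer $N$, compose $Q$ with $z\mapsto|z|$, and center the Gaussians at $vT(t)e_1$ and $vT(s)e_1$. The distance between the centers is $D=v(T(s)-T(t))$, which equals $d$ when $K=0$. The case $t>s$ follows by exchanging the two points.

Finally, as $s\downarrow t$, we have $D/\sqrt{2T(t)}\to d/\sqrt{\sigma(t)}$. Gaussian measures depend continuously on their parameters in total variation, so the Euclidean form of (18) passes to the limit. The same construction then applies, with the first coordinate in place of $\mathsf r$. This proves the case $s=t$, which is equivalent to (3). ∎

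## 4. Consequences, rigidity and a converse

**Corollary 4.** *Let $K=0$.*

*(a) (Isoperimetric Harnack inequality.) Let $t<s$ and let $B\subset M$ be Borel. If $P_t\mathbf 1_B(x)=\nu_1([0,c])$, then $P_s\mathbf 1_B(y)\ge\nu_2([0,c])$. Thus Euclidean balls are extremal.*

*(b) If $f\ge0$, $\alpha>1$ and $\alpha s>t$, then*
$$(P_tf(x))^\alpha\le P_s(f^\alpha)(y)\left[\frac st\Big(\frac{(\alpha-1)s}{\alpha s-t}\Big)^{\alpha-1}\right]^{N/2}\exp\frac{\alpha d^2}{4(\alpha s-t)}.$$

*(c) The operator $LP_t=\partial_tP_t$ satisfies*
$$\|LP_t\|_{\infty\to\infty}\le\frac{2\,(N/2e)^{N/2}}{t\,\Gamma(N/2)}.$$

*(d) For integer $N$, the Euclidean statement of Theorem 1 also holds for the Poisson semigroup $\Pi_t=e^{-t\sqrt{-L}}$, with the Poisson kernels of $\mathbb R^N$ in place of the Gaussians.*

For integer $N$, the bounds in (a)–(c) are attained on $\mathbb R^N$. Part (b) gives (1) as $\alpha\downarrow1$, and gives (2) at $s=t$.

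*Proof.* (a) Integrate $(Q\mathbf 1_B-\mathbf 1_{[0,c]})(h_*-h_*(c))\ge0$ against $\nu_1$.

(b) Assume $s\ne t$; the case $s=t$ follows by continuity. Put $v=d/|s-t|$ and $\alpha'=\alpha/(\alpha-1)$. Define $\tau>0$ by $1/\tau=\alpha'/t+(1-\alpha')/s$. By (16),
$$\int\Big(\frac{d\nu_{t,vt}}{d\nu_{s,vs}}\Big)^{\alpha'}d\nu_{s,vs}=\frac{w_t(0)^{\alpha'}w_s(0)^{1-\alpha'}}{w_\tau(0)}.$$
The $(\alpha-1)$th power of this number is the stated constant. Apply Hölder's inequality to $Qf$, and use $(Qf)^\alpha\le Q(f^\alpha)$.

(c) Theorem 1 with $x=y$ gives $\|P_s-P_t\|_{\infty\to\infty}\le\int|\nu_{s,0}-\nu_{t,0}|$. Divide by $s-t$ and let $s\downarrow t$. The right side tends to $t^{-1}\mathbb E|X_{N/2}-N/2|$, which is the stated constant.

(d) We have $\Pi_t=\int_0^\infty\eta_t(\tau)P_\tau\,d\tau$, where $\eta_t(\tau)=t(4\pi\tau^3)^{-1/2}e^{-t^2/4\tau}$. Given $\Lambda>0$, choose $c>0$ with $sc^{-(N+1)/2}=\Lambda t$. Let $\tilde p$ be the Euclidean heat kernel. For $0\le f\le1$, Theorem 1 at the times $\tau$ and $c\tau$ gives
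$$\Pi_sf(y)-\Lambda\Pi_tf(x)\le\int_0^\infty\!\!\int_{\mathbb R^N}\big[c\,\eta_s(c\tau)\tilde p_{c\tau}(\tilde y,z)-\Lambda\eta_t(\tau)\tilde p_\tau(\tilde x,z)\big]_+dz\,d\tau.$$
By the choice of $c$, the bracket has the sign of $c(t^2+|z-\tilde x|^2)-s^2-|z-\tilde y|^2$. This does not depend on $\tau$, so the positive part commutes with integration in $\tau$. We obtain the analogue of (18) for Poisson kernels, and Blackwell's argument gives the kernel. ∎

By Jensen's inequality, Theorem 1 gives $\int U(h)\,d\mu_1\le\int U(h_*)\,d\nu_1$ for every convex $U$. Equality is rigid.

**Proposition 5.** *Let $M$ be a weighted manifold with $K=0$, and let $t<s$. Suppose $\int U(h)\,d\mu_1=\int U(h_*)\,d\nu_1<\infty$ for one pair $x,y$ and one strictly convex $U$. Then $M$ is isometric to $\mathbb R^N$ and $V$ is constant.*

*Proof.* Equality forces $\mathsf h=\mathsf h_*$ almost surely. Hence
$$\inf h=\inf h_*=(t/s)^{N/2}e^{-d^2/4(s-t)}.$$
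The two-sided Gaussian heat kernel bounds with exponents $-d^2/(4\pm\varepsilon)t$ [LY, JLZ] show that $h\to\infty$ at infinity. So the infimum is attained at some point $z_0$.

Put $\ell=\log p_\tau(z_0,\cdot)$ and $E=L\ell+N/2\tau$. The Li–Yau inequality says that $E\ge0$. Along the geodesic of Section 3,
$$\frac d{d\tau}\ell(x_\tau,\tau)\ge E-\frac N{2\tau}-\frac{v^2}4.$$
The value of $h(z_0)$ therefore forces $E=0$ along this path. Bochner's formula gives
$$(\partial_\tau-L-2\nabla\ell\cdot\nabla)(\tau^2E)\ge2\tau^2\Big|\nabla^2\ell+\frac{\mathrm{Id}}{2\tau}\Big|^2+\frac{2\tau^2}{N-n}\Big(\frac{N-n}{2\tau}-\nabla V\cdot\nabla\ell\Big)^2,$$
where the last term is absent if $N=n$.

By the strong maximum principle, $E\equiv0$ for $\tau<s$, so both squares vanish. A complete manifold carrying a function with Hessian $-\mathrm{Id}/2\tau$ is Euclidean. If $N>n$, the second square is nonzero at the maximum point of $\ell$. Hence $N=n$, and then $CD(0,n)$ forces $V$ to be constant. ∎

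**Proposition 6.** *Let $L=\Delta-\nabla V\cdot\nabla$ on a compact manifold. If the conclusion of Theorem 1 holds for all $x$, $y$ and $t<s$, then $L$ satisfies $CD(K,N)$.*

*Proof.* Let $f$ be smooth and $u=P_tf$. The kernel $Q$ and the Cauchy–Schwarz inequality give
$$(P_sf(y)-P_tf(x))^2\le(P_tf^2-u^2)(x)\int(h_*-1)^2d\nu_1.$$
Take $y=\exp_x((s-t)w)$ and let $s\downarrow t$. Using (16), we get
$$(Lu+w\cdot\nabla u)^2\le(P_tf^2-u^2)\Big(\frac{N(T')^2}{2T^2}+\frac{|w|^2}{\sigma(t)}\Big).$$
Optimizing in $w$ gives
$$P_tf^2-u^2\ge\sigma(t)|\nabla u|^2+\frac2N\Big(\frac T{T'}\Big)^2(Lu)^2.$$
At $t=0$ the two sides agree to first order. Comparing the terms of order $t^2$ gives $\Gamma_2(f)\ge K|\nabla f|^2+(Lf)^2/N$. ∎

## 5. Proof of Theorem 3

We place a heat source at distance about $\delta$ from the tip of a cone. This changes the model heat kernel by a term of order $\delta^{3/2}$ that takes both signs. The remaining errors are of order $\delta^2$.

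Let $\kappa\in\{-1,0,1\}$, and let $\mathrm{sn}(r)$ be $\sinh r$, $r$ or $\sin r$ accordingly. Put $D=\pi$ if $\kappa=1$, and $D=\infty$ otherwise. Let $q^m_t(r)$ be the heat kernel of $\mathbb M^m_\kappa$. Define
$$Z(r,t)=\mathrm{sn}(r)^{3/2}\,e^{-\frac32(n+\frac12)\kappa t}\,\frac{q_t^{n+3}(r)}{q_t^n(r)}.$$

### 5.1. A perturbation on a cone

Define $c\in(0,1)$ by $(n-1)/c^2=\frac32(n-\frac12)$. Let $\mathcal C=(0,D)\times\mathbb S^{n-1}$, with the metric $dr^2+c^2\,\mathrm{sn}(r)^2g_{\mathbb S^{n-1}}$. Let $\theta_1$ be the first coordinate function on $\mathbb S^{n-1}$.

**Lemma 7.** *There are bounded positive solutions $u_\delta$ of the heat equation on $\mathcal C$, with smooth compactly supported initial data, and positive numbers $\varepsilon_\delta\to0$, such that*
$$\log u_\delta=\log q_t^n(r)+\varepsilon_\delta\,\theta_1Z(r,t)+o(\varepsilon_\delta)\tag{19}$$
*in $C^1_{\rm loc}(\mathcal C\times(0,\infty))$ as $\delta\to0$.*

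*Proof.* Let $L_m=\partial_r^2+(m-1)\frac{\mathrm{sn}'}{\mathrm{sn}}\partial_r$ be the radial Laplacian of $\mathbb M_\kappa^m$. Direct differentiation gives
$$\Big(L_n-\frac{n-1}{c^2\,\mathrm{sn}^2}\Big)(\mathrm{sn}^{3/2}\psi)=\mathrm{sn}^{3/2}\big(L_{n+3}-\tfrac32(n+\tfrac12)\kappa\big)\psi.$$
Choose $g\in C_c^\infty(\delta,2\delta)$ with $g\ge0$ and $\int_{\mathbb M^n_\kappa}g=1$. Since $\Delta_{\mathbb S^{n-1}}\theta_1=-(n-1)\theta_1$, the function
$$u_\delta=e^{tL_n}g+\theta_1\,\mathrm{sn}^{3/2}\,e^{-\frac32(n+\frac12)\kappa t}\,e^{tL_{n+3}}(g\,\mathrm{sn}^{-3/2})$$
solves the heat equation on $\mathcal C$ with initial value $(1+\theta_1)g\ge0$. By the Gaussian upper bound, it is bounded on bounded time intervals.

Brownian motion on $\mathcal C$ has the same radial part as on $\mathbb M^n_\kappa$. Since $n\ge2$, it never reaches $r=0$ or $r=D$. So bounded solutions on $\mathcal C$ are given by expectations of their initial data. In particular they are unique, and $u_\delta>0$ for $t>0$.

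The kernel $k_t^m(r,r')$ of $e^{tL_m}$, with respect to the volume of $\mathbb M^m_\kappa$, is a spherical mean of the heat kernel. It is smooth and even in $r'$, so $k_t^m(r,r')=q_t^m(r)+O(r'^2)$ in $C^1_{\rm loc}$. Hence
$$e^{tL_n}g=q_t^n+O(\delta^2),\qquad e^{tL_{n+3}}(g\,\mathrm{sn}^{-3/2})=\varepsilon_\delta\big(q_t^{n+3}+O(\delta^2)\big),$$
where $\varepsilon_\delta=\int_{\mathbb M_\kappa^{n+3}}g\,\mathrm{sn}^{-3/2}\asymp\delta^{3/2}$. Since $\delta^2=o(\varepsilon_\delta)$, this proves (19). ∎

**Lemma 8.** *There are smooth complete rotationally symmetric manifolds $M_\eta$, with sectional curvature at least $\kappa$, whose metrics converge locally smoothly on $\mathcal C$ to the cone metric as $\eta\to0$. For fixed $\delta$, their heat flows from $(1+\theta_1)g$ converge locally smoothly to $u_\delta$.*

*Proof.* Choose a smooth concave function $\psi_*$ on $[0,\infty)$ with $\psi_*(r)=r$ near $0$ and $\psi_*'=c$ on $[1,\infty)$. Put $\chi=-\psi_*''/\psi_*\ge0$. Let $\psi$ solve
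$$\psi''+\big(\kappa+\eta^{-2}\chi(r/\eta)\big)\psi=0,\qquad\psi(0)=0,\quad\psi'(0)=1.$$
Then $\psi=\mathrm{sn}$ near $0$, and $\psi(\eta\,\cdot)/\eta\to\psi_*$ in $C^1[0,1]$. So for small $\eta$ we have $\psi'>0$ on $[0,\eta]$. For $r\ge\eta$ we have $\psi(r)=c_\eta\,\mathrm{sn}(r+r_\eta)$, with $c_\eta\to c$ and $r_\eta\to0$.

Let $M_\eta$ have the metric $dr^2+\psi^2g_{\mathbb S^{n-1}}$. If $\kappa=1$, stop at the first critical point of $\psi$ and reflect. This metric is smooth and complete.

Its sectional curvatures lie between $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$. The first is at least $\kappa$ by the equation. The second is at least $\kappa$ because $\psi'^2+\kappa\psi^2$ starts at $1$ and has derivative $-2\eta^{-2}\chi(r/\eta)\psi\psi'\le0$.

The heat flows are uniformly bounded. By local parabolic estimates, every sequence of them has a subsequence converging locally smoothly to a bounded solution on $\mathcal C$ with the same initial value. By uniqueness, the limit is $u_\delta$. ∎

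It therefore suffices to obtain strict violations on $\mathcal C$.

### 5.2. Proof of (ii)

On $\mathbb R^n$ we have $(q^n_{1/2})^2=(4/3)^{n/2}q^n_{1/3}\,q^n_1$. So (8) follows there from the Cauchy–Schwarz inequality.

For $\kappa=0$, we have $Z=(r/4\pi t)^{3/2}$. By (19), the logarithm of the ratio of the two sides of (8), evaluated for $u_\delta$, equals
$$\varepsilon_\delta\,\theta_1\,(r/4\pi)^{3/2}\big(2\cdot2^{3/2}-3^{3/2}-1\big)+o(\varepsilon_\delta).$$
This is positive when $\theta_1=-1$ and $\delta$ is small. Lemma 8 completes the proof. ∎

### 5.3. Proof of (i)

Put $\xi=-\partial_r\log q_t^n$ and $\omega=\partial_t\log q_t^n$. Subscripts on $\xi$, $\omega$ and $Z$ denote derivatives, so $\omega_r=-\xi_t$. We use two classical facts:
$$\partial_rq_t^m=-2\pi e^{-\kappa mt}\,\mathrm{sn}(r)\,q_t^{m+2},\qquad q_t^m(0)=(4\pi t)^{-m/2}\Big(1+\frac{\kappa m(m-1)}6t+O(t^2)\Big).$$
The second is the Minakshisundaram–Pleijel expansion, which may be differentiated in $t$.

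It follows that, near $r=0$,
$$\xi=\alpha(t)r+O(r^3),\qquad Z=r^{3/2}\big(b(t)+O(r^2)\big),$$
where
$$\alpha=\frac1{2t}\Big(1-\frac{\kappa(n-1)}3t+O(t^2)\Big),\qquad b=(4\pi t)^{-3/2}\Big(1+\kappa\Big(\frac14-\frac n2\Big)t+O(t^2)\Big).$$
Consequently
$$\frac{b'}b-\frac32\frac{\alpha'}\alpha=-\frac\kappa4+O(t),\qquad\beta_0:=-\frac{\alpha'}{2\alpha^2}=1+\frac23\kappa(n-1)t+O(t^2).\tag{20}$$
Fix $t$ so small that the first quantity in (20) is nonzero, $\beta_0>0$, and $\beta_0<1$ if $\kappa=-1$.

**Step 1: $\omega_r>0$ on $(0,D)$.** By the Karlin–McGregor theorem [KM], the transition density of a one-dimensional diffusion is totally positive of order two. Hence $k_t^n(r,r')/k_t^n(r,0)$ is nondecreasing in $r$. The same is then true of
$$\frac{q_{t+s}^n(r)}{q_t^n(r)}=\int\frac{k_t^n(r,r')}{k_t^n(r,0)}\,q_s^n(r')\,d\mathrm{vol}(r').$$
Letting $s\downarrow0$ gives $\omega_r\ge0$, at all times.

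Differentiating $\omega_t=L_n\omega-2\xi\omega_r$ in $r$ shows that $\omega_r$ solves a homogeneous linear parabolic equation. Near $r=0$ we have $\omega_r=-\alpha'r+O(r^3)>0$. The strong maximum principle gives the claim.

**Step 2: interior maxima.** Let $\beta>\beta_0$, and require also $\beta<1$ if $\kappa=-1$. We claim that $Y_\beta=\beta\xi^2-\omega$ attains its global maximum at some $R\in(0,D)$.

The point $r=0$ is not a maximum, because
$$Y_\beta(r)=Y_\beta(0)+(\beta-\beta_0)\alpha^2r^2+O(r^4).$$
If $\kappa=1$, then $Y_\beta(\pi)=-\omega(\pi)<Y_\beta(0)$ by Step 1, which proves the claim.

If $\kappa=-1$, choose $\beta'\in(\beta,1)$. The Li–Yau estimate [LY] gives $\beta'\xi^2\le\omega+C$. If the increasing function $\omega$ were bounded, then $\xi$ would be bounded, contradicting the Gaussian decay of $q_t^n$. So $\omega\to\infty$ as $r\to\infty$, and
$$Y_\beta\le C'-(1-\beta/\beta')\,\omega\to-\infty.$$
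This proves the claim.

**Step 3: choice of $\beta$.** At the maximum point,
$$2\beta\xi\xi_r=\omega_r=-\xi_t>0.\tag{21}$$
So $R$ determines $\beta$, and uncountably many points $R$ occur as $\beta$ varies.

The function $\mathcal J=\xi_rZ_t-\xi_tZ_r$ is real analytic in $r\in(0,D)$. Near $r=0$,
$$\mathcal J=r^{3/2}\big(\alpha b'-\tfrac32\alpha'b+O(r^2)\big).$$
By (20), $\mathcal J$ is not identically zero, so it has only countably many zeros. Choose $\beta$ such that $\mathcal J(R)\neq0$, and put
$$v=2\beta\xi(R),\qquad\gamma=Y_\beta(R).$$
By (21), $\mathcal J=\xi_r(Z_t+vZ_r)$ at $(R,t)$. Hence $Z_t+vZ_r\ne0$ there.

**Step 4: the inequalities hold on the model.** By the definition of $\gamma$, the heat kernel of $\mathbb M_\kappa^n$ satisfies (4) at time $t$. By [YZ, Theorem 1.1], every positive solution then satisfies it. (For $u=P_tf$ this is Jensen's inequality.) Applying this to time translates of solutions gives (4) at all later times. Integration along geodesics then gives (7).

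**Step 5: the inequalities fail on $M_\eta$.** At $(R,t)$ we have $\omega-v\xi=-\gamma-v^2/4\beta$. By (19),
$$(\partial_t+v\partial_r)\log u_\delta=-\gamma-\frac{v^2}{4\beta}+\varepsilon_\delta\,\theta_1(Z_t+vZ_r)+o(\varepsilon_\delta).$$
Choose $\theta_1=\pm1$ to make the correction negative. Then take $\delta$ small, and finally $\eta$ small. By Lemma 8, we obtain a positive solution $u$ on $M=M_\eta$ and a point $x$ such that
$$(\partial_t+v\partial_r)\log u\,(x,t)<-\gamma-\frac{v^2}{4\beta}.\tag{22}$$

Since $\beta|\nabla\log u|^2\ge-v\,\partial_r\log u-v^2/4\beta$, inequality (22) contradicts (4). Now let $y$ be the point at distance $v(s-t)$ from $x$ in the outward radial direction. For $s>t$ close to $t$, (22) also contradicts (7). ∎
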